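\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Degree Bounds for Mathon's Maximal Arcs]{A Short Proof of the
Degree Bounds for Mathon's Maximal Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiedler, Leung and Xiang proved that, for $m\ge 5$ and $m\ne 9$, the
non-Denniston maximal arcs in $\PG(2,2^m)$ obtained from Mathon's
$\{p,1\}$-maps have largest degree $2^{\floor{m/2}+1}$. For
$\{p,q\}$-maps they obtained the upper bound $2^{\floor{m/2}+2}$. We
give a short, self-contained proof of both results. The long case
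analysis in the original proof is replaced by one evaluation of a
multilinear form, which also explains why $m=9$ is exceptional. The
bound for $\{p,q\}$-maps is obtained without excluding $m=9$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{maximal arc of degree $n\ge 2$} in a finite projective plane is
a nonempty proper set of points that meets each line in $0$ or $n$
points. In a desarguesian plane of odd order the only examples are the
complements of lines, by a theorem of Ball, Blokhuis and Mazzocca
\cite{BBM}. In $\PG(2,2^m)$ there are examples of every degree $2^d$
with $1\le d\le m$, due to Denniston \cite{Den}. To describe them, let
$\Tr$ be the trace from $\F_{2^m}$ to $\F_2$, and let $A$ be a
$d$-dimensional subspace of $\F_{2^m}$. (Subspaces of $\F_{2^m}$ are
always taken over $\F_2$.) If $\Tr(ab)=1$, then the form
$ax^2+xy+by^2$ has no nontrivial zero over $\F_{2^m}$, and
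\[
\{(x,y,1)\mid ax^2+xy+by^2\in A\}
\]
is a maximal arc of degree $2^d$. Its images under collineations are
the \emph{Denniston arcs}. Each of them consists of a point and $2^d-1$
non-degenerate conics from one pencil.

Mathon found that the conics need not come from one pencil.

\begin{theorem}[{\cite[Theorem~2.5]{Mat}}]\label{thm:mathon}
Let $A$ be a $d$-dimensional subspace of $\F_{2^m}$, and let
\begin{equation}\label{eq:pq}
p(X)=\sum_{i=0}^{d-1}a_iX^{2^i-1},\qquad
q(X)=\sum_{i=0}^{d-1}b_iX^{2^i-1}
\end{equation}
be polynomials over $\F_{2^m}$ with $\Tr(p(\lambda)q(\lambda))=1$ for
all nonzero $\lambda\in A$. Then the point $(0,0,1)$ and the
non-degenerate conics
\begin{equation}\label{eq:conics}
p(\lambda)x^2+xy+q(\lambda)y^2+\lambda z^2=0,\qquad
\lambda\in A\setminus\{0\},
\end{equation}
make up a maximal arc of degree $2^d$. It is a Denniston arc if $p$ and
$q$ have degree at most one.
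\end{theorem}

Such an arc is said to be \emph{generated by a $\{p,q\}$-map}. Mathon
asked how large $d$ can be if the arc is not a Denniston arc. Examples
with $q=1$ and $d=\floor{m/2}+1$ exist for all $m\ge5$
\cite{Mat,HM,FLX1}. Fiedler, Leung and Xiang conjectured in \cite{FLX1}
that these are best possible for $q=1$ and $m>9$. In \cite{FLX2} they
proved this for all $m\ge5$ other than $9$, and they showed that
$d\le\floor{m/2}+2$ for arbitrary $q$ when $m\ge7$, $m\ne9$. Mathon's
arcs have since been studied geometrically by De Clerck, De Winter and
Maes \cite{DDM1,DDM2}, but we know of no other proof of these bounds.

The proof in \cite{FLX2} multiplies the trace condition by the
indicator polynomial of $A$, and extracts coefficients by following the
carries in sums of exponents. It needs two lemmas on the coefficients
of the indicator polynomial. It also needs a theorem on Moore
determinants with gaps \cite[Theorem~2.4]{FLX2}, which is proved by a
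long case analysis. We use none of these. Let $t$ be the largest index
with $a_t\ne0$. Summing the trace condition for a $\{p,1\}$-map over
subspaces of $A$ shows that a certain $t$-linear form vanishes on $A$.
If $3\le t\le d-2$, we extend scalars and evaluate this form at vectors
for which only one of its $m$ terms survives. The two other cases,
$t=2$ and $t=d-1$, come down to the rank of a bilinear form.

In Section~\ref{sec:p1} we carry this out and determine the largest
degree for $\{p,1\}$-maps. In Section~\ref{sec:pq} we deduce the bound
for $\{p,q\}$-maps from the same lemmas. Three ideas are retained from
\cite{FLX2}: finding the trace of the constant term by counting binary
digits, treating $t=2$ by a rank argument, and using the form
$a_0^2x^2+xy+b_0^2y^2$ to pass from $\{p,1\}$-maps to $\{p,q\}$-maps.
Summation over subspaces is a standard tool for Boolean functions. It
was applied to $x^{2^t-1}$ by Carlet \cite{Car}, and Carlet, Feukoua
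and S\u{a}l\u{a}gean \cite{CFS} note that this function keeps its
algebraic degree on every subspace of dimension at least $t$. Our
Lemma~\ref{lem:window} is a statement of the same kind about a single
component $\Tr(\alpha x^{2^t-1})$.

\section{The Sharp Bound for Maximal Arcs Generated by $\{p,1\}$-Maps}
\label{sec:p1}

The upper bound is a consequence of the following theorem.

\begin{theorem}[{\cite[Theorem~2.1]{FLX2}}]\label{thm:p1}
Let $A$ be a $d$-dimensional subspace of $\F_{2^m}$, where
$m>d>\frac m2+1$ and $(m,d)\ne(9,6)$. Let $p$ be as in \eqref{eq:pq}.
If $\Tr(p(\lambda))=1$ for all nonzero $\lambda\in A$, then $a_i=0$ for
all $i\ge2$.
\end{theorem}

We fix some notation and prove four lemmas. For a subspace $B$ of
$\F_{2^m}$, let $B^\perp$ be its orthogonal space with respect to
$\Tr(xy)$, so that $\dim B^\perp=m-\dim B$. The \emph{weight} of $X^e$
is the number of ones in the binary expansion of $e$, and the weight of
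a polynomial is the largest weight of its terms. The weight of a
product is at most the sum of the weights of the factors. A polynomial
of the form $\sum c_jX^{2^j}$ is called \emph{linearized}. Finally,
\[
\Delta(u_1,\dots,u_k)=\det\bigl(u_i^{2^j}\bigr)_{1\le i\le k,\ 0\le j<k}
\]
is the Moore determinant. It is nonzero when $u_1,\dots,u_k$ are
independent over $\F_2$, since a relation among its columns would give
a nonzero linearized polynomial of degree at most $2^{k-1}$ with $2^k$
roots.

The first lemma is well known.

\begin{lemma}\label{lem:sum}
Let $u_1,\dots,u_k\in\F_{2^m}$ and $h\in\F_{2^m}[X]$. The sum
\[
\sum_{\varepsilon\in\F_2^k}h(\varepsilon_1u_1+\dots+\varepsilon_ku_k)
\]
equals $0$ if $h$ has weight less than $k$, and equals
$\Delta(u_1,\dots,u_k)$ if $h=X^{2^k-1}$.
\end{lemma}

\begin{proof}
We may take $h=X^e$ with $e=\sum_{j\in J}2^j$. The summand is then
$\prod_{j\in J}\sum_i\varepsilon_iu_i^{2^j}$, which we multiply out. A
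product of $\varepsilon_i$'s sums to $1$ over $\F_2^k$ if it involves
all $k$ of them, and to $0$ otherwise. So nothing is left if $|J|<k$.
If $J=\{0,\dots,k-1\}$, we are left with the permanent of
$(u_i^{2^j})$, which in characteristic two is its determinant.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $B$ be a subspace of $\F_{2^m}$, and let
$\alpha,\beta,\gamma\in\F_{2^m}$ be not all zero. Suppose that
\[
\Tr\bigl(\alpha yz+\beta(y^2z+yz^2)+\gamma(y^4z+yz^4)\bigr)=0
\quad\text{for all }y,z\in B.
\]
Then $\dim B\le\frac m2+2$. If $\gamma=0$, then $\dim B\le\frac m2+1$.
\end{lemma}

\begin{proof}
The left side is $\Tr(zL(y))$, where $L$ is the additive map
\[
L(y)=\gamma y^4+\beta y^2+\alpha y+(\beta y)^{1/2}+(\gamma y)^{1/4}.
\]
Thus $L(B)\subseteq B^\perp$, and $\dim B-\dim\ker L\le m-\dim B$. Now
$L(y)^4$ is a nonzero polynomial in $y$ of degree at most $16$, so
$\dim\ker L\le4$. If $\gamma=0$, then $L(y)^2$ is a nonzero polynomial
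of degree at most $4$, so $\dim\ker L\le2$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:window}
Let $A$ be a $d$-dimensional subspace of $\F_{2^m}$, where
$m>d>\frac m2+1$. Let $3\le t\le d-2$ and $\alpha\in\F_{2^m}^*$. If
\[
\Tr\bigl(\alpha\Delta(u_1,\dots,u_t)\bigr)=0
\quad\text{for all }u_1,\dots,u_t\in A,
\]
then $(m,d)=(9,6)$.
\end{lemma}

\begin{proof}
Let $V$ be the $\F_{2^m}$-span of the vectors
$\hat u=(u,u^2,\dots,u^{2^{m-1}})$ with $u\in A$. Number the positions
$0,\dots,m-1$, and write $[a,b]$ for $\{a,a+1,\dots,b\}$. A basis of
$A$ has nonzero Moore determinant. Hence $V$ has dimension $d$, and the
entries of a vector of $V$ in the positions $[0,d-1]$ can be prescribed
freely.

A \emph{window} is a set of positions $\{j,j+1,\dots,j+t-1\}$, read
modulo $m$. For a $t\times m$ matrix $M$, let $M_j$ be its minor on
this window. Then
\begin{equation}\label{eq:minors}
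\sum_{j=0}^{m-1}\alpha^{2^j}M_j=0
\quad\text{whenever all rows of $M$ lie in $V$.}
\end{equation}
Indeed, the sum is $\F_{2^m}$-linear in each row, and for the rows
$\hat u_1,\dots,\hat u_t$ it equals $\Tr(\alpha\Delta(u_1,\dots,u_t))$.

\smallskip
\textbf{Claim:} \emph{If $\bg=(g_j)\in V$ vanishes outside $[1,d-2]$,
then $g_k=0$ for $2\le k\le d-3$.}

Since $3\le t\le d-2$, there is a window $W\subseteq[1,d-2]$ that
contains $k-1$, $k$ and $k+1$. Let $\be_i\in V$ agree with the $i$th
unit vector on $[0,d-1]$. Take for $M$ the matrix whose rows are $\bg$
and the $\be_i$ with $i\in W\setminus\{k\}$, and consider a window on
which $M$ has a nonzero minor. Columns $0$ and $d-1$ of $M$ are zero,
so the window lies in $[1,d-2]$ or in $[d,m-1]$. The row $\bg$ vanishes
on $[d,m-1]$, so the window lies in $[1,d-2]$. No row $\be_i$ may
vanish on it, so it contains $W\setminus\{k\}$. In particular it
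contains both ends of $W$, and therefore equals $W$. The minor on $W$
is $g_k$, so \eqref{eq:minors} gives $g_k=0$. This proves the claim.
\smallskip

Put $r=m-d$, so that $1\le r\le d-3$. There are only $d-1$ positions
outside $[1,r+1]$, so some nonzero $\bg\in V$ vanishes on all of them.
By the claim, only $g_1$ and $g_{r+1}$ can be nonzero. For
$\mu\in A^\perp$ and $u\in A$ we have
$\hat u\cdot\hat\mu=\Tr(u\mu)=0$. Hence $\bg\cdot\hat\mu=0$, that is,
\begin{equation}\label{eq:binomial}
g_1\mu^2+g_{r+1}\mu^{2^{r+1}}=0\quad\text{for all }\mu\in A^\perp.
\end{equation}
Fix a nonzero $\mu_0\in A^\perp$. Taking $\mu=\mu_0$ shows that $g_1$
and $g_{r+1}$ are both nonzero. The claim now forces $r+1=d-2$, so
$m=2r+3$. Moreover, by \eqref{eq:binomial} the $2^r$ elements
$\mu/\mu_0$ are roots of $X^{2^r}-X$. Thus $\F_{2^r}$ is a subfield of
$\F_{2^m}$, and $r$ divides $2r+3$. Since $r=d-3\ge t-1\ge2$, we get
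$r=3$, $d=6$ and $m=9$.
\end{proof}

The last lemma handles the case $t=d-1$. Its term in $\gamma$ will not
be needed until Section~\ref{sec:pq}.

\begin{lemma}\label{lem:top}
Let $A$ be a subspace of $\F_{2^m}$ of dimension $d\ge4$, and put
$n=2^{d-3}$. Let
\[
f=\alpha X^{4n-1}+\beta X^{2n-1}+\gamma X^{3n-1}+h\in\F_{2^m}[X],
\]
where $\alpha\ne0$ and $h$ has weight at most $d-3$. Suppose that
$\Tr(f(x))=0$ for all $x\in A$. Then $d\le\frac m2+2$. If $\gamma=0$,
then $d\le\frac m2+1$.
\end{lemma}

\begin{proof}
We sum $f$ against products of two linear functionals on $A$. The
polynomial $P=\prod_{x\in A}(X-x)$ is linearized
\cite[Theorem~3.52]{LN} and has simple roots, so we may write
\[
P=X^{8n}+\kappa^4X^{4n}+\rho^2X^{2n}+\dots+cX,\qquad c\ne0.
\]
Expanding its logarithmic derivative in powers of $X^{-1}$ gives
\[
\sum_{k\ge0}\Bigl(\sum_{x\in A}x^k\Bigr)X^{-k-1}=\frac{c}{P}
=cX^{-8n}+c\kappa^4X^{-12n}+\text{lower powers of }X.
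\]
Hence every polynomial $H=\sum H_kX^k$ of degree less than $12n$
satisfies
\begin{equation}\label{eq:powersum}
\sum_{x\in A}H(x)=c\,(H_{8n-1}+\kappa^4H_{12n-1}).
\end{equation}

Since a basis of $A$ has nonzero Moore determinant, each linear
functional $A\to\F_2$ is given by a unique linearized polynomial
\[
\phi=\phi_1X^{4n}+\phi_2X^{2n}+\phi_3X^{n}+\cdots.
\]
The polynomial $\phi^2+\phi$ vanishes on $A$, so
$\phi^2+\phi=\phi_1^2P$. Put $y=\phi_1^{1/4}$. Comparing the
coefficients of $X^{4n}$ and of $X^{2n}$, we find
\begin{equation}\label{eq:phi}
\phi_1=y^4,\qquad \phi_2=y^2+\kappa^2y^4,\qquad
\phi_3=y+\kappa y^2+\rho y^4.
\end{equation}
If $y=0$, then $\phi^2+\phi$ is the zero polynomial, and so $\phi=0$.
The additive map $\phi\mapsto y$ is therefore injective, and its image
is a $d$-dimensional subspace $B$ of $\F_{2^m}$.

Let $\phi$ and $\psi$ be the functionals corresponding to $y,z\in B$.
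The polynomial $\phi\psi h$ has weight less than $d$, so it sums to
zero over $A$ by Lemma~\ref{lem:sum}. Applying \eqref{eq:powersum} to
$H=\phi\psi(f-h)$, and then substituting \eqref{eq:phi}, we obtain
\begin{align*}
&c^{-1}\sum_{x\in A}\phi(x)\psi(x)f(x)\\
&\quad=\alpha(\phi_2\psi_2+\kappa^4\phi_1\psi_1)
 +\beta(\phi_1\psi_2+\phi_2\psi_1)+\gamma(\phi_1\psi_3+\phi_3\psi_1)\\
&\quad=\alpha(yz)^2+\beta'(y^2z+yz^2)^2+\gamma(y^4z+yz^4),
\end{align*}
where $\beta'=\alpha\kappa^2+\beta+\gamma\kappa$. Each term
$\phi(x)\psi(x)f(x)$ has trace zero, because $\phi(x)\psi(x)\in\F_2$.
Since $\Tr(w^2)=\Tr(w)$, Lemma~\ref{lem:rank} applies to $B$ with the
coefficients $(c\alpha)^{1/2}\ne0$, $(c\beta')^{1/2}$ and $c\gamma$.
This gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p1}]
The hypotheses imply $d\ge4$. As $p$ has weight less than $d$,
Lemma~\ref{lem:sum} gives $\sum_{x\in A}\Tr(p(x))=0$. The number of
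nonzero elements of $A$ is odd, so $\Tr(a_0)=1$. Thus $f=p+a_0$ has
trace zero at every point of $A$.

Let $t$ be the largest index with $a_t\ne0$, and suppose that $t\ge2$.
By Lemma~\ref{lem:sum},
\[
\Tr\bigl(a_t\Delta(u_1,\dots,u_t)\bigr)=0
\quad\text{for all }u_1,\dots,u_t\in A.
\]
For $t=2$ this contradicts Lemma~\ref{lem:rank}, since
$\Delta(y,z)=y^2z+yz^2$. For $3\le t\le d-2$ it contradicts
Lemma~\ref{lem:window}. For $t=d-1$, Lemma~\ref{lem:top} applies to $f$
with $\gamma=0$ and gives $d\le\frac m2+1$, again a contradiction.
\end{proof}

We can now answer Mathon's question for $\{p,1\}$-maps. The lower bound
is due to \cite{Mat,HM,FLX1}. For completeness we include a proof of
it, in which Denniston arcs are ruled out by counting points on conics,
as in \cite{HM}.

\begin{theorem}[{\cite[Theorem~2.6]{FLX2}}]\label{thm:largest}
For $m\ge5$, $m\ne9$, the largest degree of a non-Denniston maximal arc
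in $\PG(2,2^m)$ generated by a $\{p,1\}$-map is $2^{\floor{m/2}+1}$.
\end{theorem}

\begin{proof}
A maximal arc of degree $2^m$ is the complement of a line, and so is a
Denniston arc. For $d<m$ the upper bound follows from
Theorems~\ref{thm:p1} and~\ref{thm:mathon}.

Now let $d=\floor{m/2}+1$, so that $3\le d\le m-2$. The alternating
form $\Tr(y^2z+yz^2)$ on $\F_{2^m}$ has $1$ in its radical, so its rank
is an even number $2s<m$. It has a totally isotropic subspace of
dimension $m-s\ge d$, and hence one of dimension $d$, say $A$. The
function $\Tr(x^3)$ is additive on $A$, so it agrees there with
$\Tr(a_1x)$ for some $a_1$. Choose $a_0$ of trace $1$ and put
$p=a_0+a_1X+X^3$. Then $A$ and the $\{p,1\}$-map generate a maximal arc
$\cK$ of degree $2^d$.

Suppose that $\cK$ is a Denniston arc, and so consists of a point and
$2^d-1$ non-degenerate conics of a pencil. Any other non-degenerate
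conic has at most $1+4(2^d-1)<2^m+1$ points in $\cK$, and so is not
contained in $\cK$. Thus all the conics \eqref{eq:conics} belong to the
pencil, and the vectors $(p(\lambda),1,\lambda)$,
$\lambda\in A\setminus\{0\}$, span a space of dimension at most two.
Some nontrivial combination of $p$, $1$ and $X$ then has at least
$2^d-1\ge7$ roots. This is impossible for a nonzero polynomial of
degree at most three.
\end{proof}

The exception in Theorem~\ref{thm:p1} does occur. Hamilton and Mathon
\cite{HM} obtained a non-Denniston arc of degree $2^6$ in $\PG(2,2^9)$
from $p=X^7+1$ and $A=\F_8^\perp$; see also \cite[Example~2.7]{FLX2}.
Here $\F_8$ is the subfield found at the end of the proof of
Lemma~\ref{lem:window}.

\section{The Bound for Maximal Arcs Generated by $\{p,q\}$-Maps}
\label{sec:pq}

For general $q$ the product $pq$ has additional terms. Only one of them
has weight large enough to affect the argument.

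\begin{theorem}[{\cite[Theorem~3.1]{FLX2}} for $m\ne9$]\label{thm:pq}
Let $A$ be a $d$-dimensional subspace of $\F_{2^m}$, where
$m>d>\frac m2+2$. Let $p$ and $q$ be as in \eqref{eq:pq}. If
$\Tr(p(\lambda)q(\lambda))=1$ for all nonzero $\lambda\in A$, then
$a_i=b_i=0$ for all $i\ge2$.
\end{theorem}

\begin{proof}
Multiplying out and using $\Tr(w^2)=\Tr(w)$, we have
$\Tr(p(x)q(x))=\Tr(a_0b_0)+\Tr(f(x))$, where
\begin{gather*}
f=\sum_{1\le i<d}\alpha_iX^{2^i-1}
 +\sum_{1\le i<j<d}\gamma_{i,j}X^{2^{j-1}+2^{i-1}-1},\\
\alpha_i=a_0b_i+a_ib_0+(a_ib_i)^{1/2},\qquad
\gamma_{i,j}=(a_ib_j+a_jb_i)^{1/2}.
\end{gather*}
The monomials attached to $\alpha_i$ and to $\gamma_{i,j}$ both have
weight $i<d$. Summing over $A$ as in the proof of Theorem~\ref{thm:p1}
gives $\Tr(a_0b_0)=1$, so $f$ has trace zero at every point of $A$.

Let $t$ be the largest index with $(a_t,b_t)\ne(0,0)$, and suppose that
$t\ge2$. Since $\Tr(a_0^2b_0^2)=1$, the form $a_0^2x^2+xy+b_0^2y^2$ has
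no nontrivial zero. Hence
\[
\alpha_t^2=a_0^2b_t^2+a_tb_t+b_0^2a_t^2\ne0.
\]
All terms of $f$ other than $\alpha_tX^{2^t-1}$ have weight less than
$t$. By Lemma~\ref{lem:sum}, $\Tr(\alpha_t\Delta(u_1,\dots,u_t))=0$ for
all $u_1,\dots,u_t\in A$. Lemma~\ref{lem:rank} excludes $t=2$.
Lemma~\ref{lem:window} excludes $3\le t\le d-2$, because $(m,d)=(9,6)$
does not satisfy $d>\frac m2+2$. Finally, if $t=d-1$, then
Lemma~\ref{lem:top} applies to $f$ with
$(\alpha,\beta,\gamma)=(\alpha_{d-1},\alpha_{d-2},\gamma_{d-2,d-1})$
and gives $d\le\frac m2+2$, a contradiction.
\end{proof}

Theorems~\ref{thm:pq} and~\ref{thm:mathon} give the upper bound in the
next statement, the case $d=m$ being trivial as before. The
construction in the proof of Theorem~\ref{thm:largest}, which is valid
for every $m\ge5$, gives the lower bound.

\begin{theorem}[{\cite[Theorem~3.2]{FLX2}} for $m\ge7$, $m\ne9$]
For $m\ge5$, the largest degree of a non-Denniston maximal arc in
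$\PG(2,2^m)$ generated by a $\{p,q\}$-map is $2^{\floor{m/2}+1}$ or
$2^{\floor{m/2}+2}$.
\end{theorem}

Fiedler, Leung and Xiang ask whether the larger value is attained. We
do not settle this in general, but the proof restricts the possible
examples. If $m\ne9$ and $\gamma_{d-2,d-1}=0$, then the proof of
Theorem~\ref{thm:pq} needs only $m>d>\frac m2+1$. So for $m\ge5$,
$m\ne9$, a $\{p,q\}$-map that generates a non-Denniston arc with
$d=\floor{m/2}+2$ must satisfy $a_{d-2}b_{d-1}\ne a_{d-1}b_{d-2}$.

\begin{thebibliography}{99}

\bibitem{BBM} S. Ball, A. Blokhuis and F. Mazzocca, \emph{Maximal arcs
in Desarguesian planes of odd order do not exist}, Combinatorica
\textbf{17} (1997), 31--41.

\bibitem{Car} C. Carlet, \emph{Two generalizations of almost perfect
nonlinearity}, Cryptology ePrint Archive, Paper 2024/841.

\bibitem{CFS} C. Carlet, S. Feukoua and A. S\u{a}l\u{a}gean, \emph{On
the algebraic degree stability of vectorial Boolean functions when
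restricted to affine subspaces}, arXiv:2504.03307.

\bibitem{DDM1} F. De Clerck, S. De Winter and T. Maes, \emph{A
geometric approach to Mathon maximal arcs}, arXiv:1003.2080.

\bibitem{DDM2} F. De Clerck, S. De Winter and T. Maes, \emph{Partial
flocks of the quadratic cone yielding Mathon maximal arcs}, Discrete
Math. \textbf{312} (2012), 2421--2428.

\bibitem{Den} R. H. F. Denniston, \emph{Some maximal arcs in finite
projective planes}, J. Combin. Theory \textbf{6} (1969), 317--319.

\bibitem{FLX1} F. Fiedler, K. H. Leung and Q. Xiang, \emph{On Mathon's
construction of maximal arcs in Desarguesian planes}, Adv. Geom.,
Special Issue (2003), S119--S139.

\bibitem{FLX2} F. Fiedler, K. H. Leung and Q. Xiang, \emph{On Mathon's
construction of maximal arcs in Desarguesian planes. II},
arXiv:math/0401030 (2004).

\bibitem{HM} N. Hamilton and R. Mathon, \emph{More maximal arcs in
Desarguesian projective planes and their geometric structure}, Adv.
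Geom. \textbf{3} (2003), 251--261.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second
edition, Cambridge University Press, 1997.

\bibitem{Mat} R. Mathon, \emph{New maximal arcs in Desarguesian
planes}, J. Combin. Theory Ser. A \textbf{97} (2002), 353--368.

\end{thebibliography}

\end{document}
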